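# CLOSING THE LOW tan β WINDOW OF YUKAWA UNIFIED SUPERGRAVITY FOR ARBITRARY GAUGINO MASSES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive a lower bound on $\tan\beta$ in Yukawa unified ($\lambda_b(M_U)=\lambda_\tau(M_U)$) supergravity with vanishing $A$-terms. The bound holds for any universal scalar mass $m_0$, for three independent complex gaugino masses, and for any lightest superparticle (LSP). We use one-loop running, resum the $\tan\beta$-enhanced threshold corrections, and decouple the superpartners between 3 and 100 TeV. If the vacuum is stable in the stau direction, unification is impossible for $2\le\tan\beta\le17$. If the stau mixing is allowed to be twice as large, it remains impossible for $2\le\tan\beta\le13$. The derivation is analytic and covers the whole soft-parameter space.

## 1. Introduction

The equality of the $b$ and $\tau$ Yukawa couplings is among the simplest predictions of grand unification. In a supersymmetric theory it is also a test of supersymmetry breaking, because the fermion masses receive superpartner corrections that do not decouple.

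Gunion and Pois [1] combined this equality with $m_0=A=0$ and a universal gaugino mass. Requiring a neutral LSP, they found $1.5\lesssim\tan\beta\lesssim10$ and a gluino below about 700 GeV. Such a light spectrum is now excluded. The upper bound on the masses disappears, however, if the gaugino masses are non-universal [2] or if scalar masses are generated above $M_U$ [3]. The window in $\tan\beta$ therefore needs separate study.

With heavy superpartners and no threshold corrections, two-loop running gives $\lambda_b/\lambda_\tau\simeq0.76$ at $M_U$ [4]. The deficit must be supplied by the $\tan\beta$-enhanced corrections [5,6], whose reach has been explored numerically. The closest work is that of Balázs and Dermíšek [7]. They scanned over real, independent gaugino masses with vanishing sfermion masses and $A$-terms, and found viable unified models near $\tan\beta=40$–$45$. With free $A$-terms and non-universal scalar masses, Baer et al. [8] found a branch at $\tan\beta\sim3$–$11$ as well as one at $35$–$60$. Elor et al. [9] obtained $\tan\beta>10$ for degenerate stops and sbottoms, in an analysis that bounds $\mu$ through dark matter.

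A scan cannot exclude solutions at extreme mass ratios or special phases, and here such regions matter. Large electroweak gaugino masses can make a stop or sbottom light. Small ones make the bino–stau correction to $\lambda_\tau$ large.

In this work we bound $\lambda_b/\lambda_\tau$ over all of these regions at once. Of the assumptions in Ref. [1], we drop $m_0=0$, gaugino universality, real parameters and the neutral LSP. We know of no earlier bound of this generality. The integral solution of the renormalization group equations (RGEs) that we use goes back to Refs. [10]. The opposite signs of the gluino and chargino corrections were noted in Ref. [7], among others, and stau stability was studied in Refs. [11,12]. What we add is a set of inequalities that hold uniformly in the soft parameters.

## 2. Constraints on the $\lambda_b(M_U)=\lambda_\tau(M_U)$ Supergravity Model with $A=0$

In this section we define the model, state the bound and derive it.

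At $M_U=2\times10^{16}$ GeV all scalars have a common $m_0^2\ge0$, the $A$-terms vanish, and $M_1,M_2,M_3$ are arbitrary. We run the one-loop RGEs of the minimal supersymmetric model [13], with third-generation Yukawa couplings, down to a scale $M_S$. There the third-generation soft masses $m_Q^2,m_U^2,m_D^2,m_L^2,m_E^2$ must be non-negative. With $t_\beta=\tan\beta$, symmetry breaking requires

$$|\mu|^2=\frac{m_{H_d}^2-t_\beta^2m_{H_u}^2}{t_\beta^2-1}-\frac{m_Z^2}{2}.\tag{1}$$

The matching conditions are $\lambda_t^{SM}=\lambda_t\sin\beta$ and $\lambda_{b,\tau}^{SM}=\lambda_{b,\tau}\cos\beta\,|1+t_\beta\epsilon_{b,\tau}|$, where [6]

$$\begin{aligned}\epsilon_b={}&\frac{g_3^2}{6\pi^2}\mu M_3F(M_3,m_Q,m_D)-\frac{\lambda_t^2}{16\pi^2}\mu A_tF(\mu,m_Q,m_U)+W(m_Q)\\&-\frac{g'^2\mu M_1}{16\pi^2}\Big[\tfrac16F(\mu,M_1,m_Q)+\tfrac13F(\mu,M_1,m_D)+\tfrac19F(M_1,m_Q,m_D)\Big],\\ \epsilon_\tau={}&W(m_L)+\frac{g'^2\mu M_1}{16\pi^2}\Big[\tfrac12F(\mu,M_1,m_L)-F(\mu,M_1,m_E)+F(M_1,m_L,m_E)\Big],\end{aligned}\tag{2}$$

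$$W(m)=-\frac{3g_2^2}{32\pi^2}\mu M_2F(\mu,M_2,m),\qquad F(a,b,c)=\int_0^\infty\frac{k\,dk}{(k+|a|^2)(k+|b|^2)(k+|c|^2)}.$$

Our sign convention is that a positive gluino mass generates a positive $A_t$.

Define $\xi_a=g_a^2(M_S)/g_a^2(M_U)$ and $Z=\xi_3^{8/9}\xi_1^{10/99}$. The data enter only through the following inequalities at $M_S$:

$$\begin{gathered}g_3^2\le1.01,\quad 0.37\le g_2^2\le0.402,\quad g'^2/16\pi^2\le0.00088,\quad g_2^2\ge0.397g_3^2,\quad g_1^2\ge0.219g_3^2,\\ \xi_1\ge0.45,\quad0.849\le\xi_2\le0.876,\quad1.74\le\xi_3\le2.14,\quad Z^2\le3.3g_3^2,\\ (\lambda_t^{SM})^2\le0.66g_3^2,\quad0.0101\le\lambda_\tau^{SM}\le0.0103,\quad\lambda_b^{SM}\le0.70\,Z\lambda_\tau^{SM}.\end{gathered}\tag{3}$$

We also use $g_1^2<1.5g_3^2$ at $M_U$. These conditions hold for $3\le M_S\le100$ TeV when the central $m_Z$-scale values of Ref. [4] are evolved in the Standard Model (SM) and converted to $\overline{\rm DR}$. At 3 TeV, for example, $g_{1,2,3}^2\simeq0.221,\,0.401,\,1.007$ and $\lambda^{SM}_{t,b,\tau}\simeq0.803,\,0.01285,\,0.01016$.

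Finally, we limit the stau mixing by

$$\lambda_\tau|\mu|\sin\beta\le\theta\,(m_L+m_E),\qquad\tfrac12\le\theta\le1.\tag{4}$$

We show below that tree-level stability gives $\theta=1/2$. The linear terms in the metastability fit of Ref. [12], made for staus below 2 TeV, correspond to $\theta\le0.9$.

Our result concerns $R=\lambda_b(M_U)/\lambda_\tau(M_U)$. **Every model satisfying (1)–(4) with $R\le1$ obeys**

$$R\le\frac{0.895}{1-0.1\theta}\quad(2\le\tan\beta\le13),\qquad R\le\frac{0.947}{1-0.1\theta}\quad(13\le\tan\beta\le17).\tag{5}$$

Thus $R=1$ is excluded up to $\tan\beta=17$ for $\theta=1/2$, and up to $\tan\beta=13$ for $\theta=1$. The derivation has six steps.

**i) The loop function and $\lambda_\tau$.** For positive arguments,

$$aF(a,b,c)\le\frac1{\sqrt{b^2+c^2}},\qquad aF(a,b,c)\le\frac{\kappa}{b+c},\qquad\kappa=1.14.\tag{6}$$

The first inequality follows from $(k+b^2)(k+c^2)\ge k(k+b^2+c^2)$, since the logarithmic mean exceeds the geometric mean.

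For the second, scale $a$ to 1. Then $(b+c)F=[h(c)-h(b)]/(c-b)$, with $h(x)=x^2\ln x^2/(x^2-1)$. By the mean value theorem this equals $h'(x)=2xF(1,x,x)$ for some $x$. The integrand of $h'$ is jointly log-concave in $\ln x$ and $\ln k$, so $h'$ is log-concave in $\ln x$, because marginals of log-concave functions are log-concave [14]. At $x^2=1/5,\,2/9,\,1/4$ it equals $1.1312,\,1.1320,\,1.1312$. Hence $h'<1.14$ everywhere.

Call the last term of $\epsilon_\tau$ $B$. Equations (3), (4) and (6) give

$$t_\beta|B|\le0.1\,\theta\,|1+t_\beta\epsilon_\tau|.\tag{7}$$

Also $|\mu M|F(\mu,M,m)\le1$, so $|W|\le0.00382$. The other two bino terms have opposite signs and moduli at most $0.00044$ and $0.00088$. Therefore

$$\lambda_\tau\le0.0103\,(1+0.1\theta)\,\frac{\sqrt{1+t_\beta^2}}{1-0.0047\,t_\beta}.\tag{8}$$

In particular, $\lambda_\tau^2\le0.044$ for $t_\beta\le17$.

We can now justify $\theta=1/2$. Let $H,\ell,e$ be the moduli of the light Higgs field and the two staus. We neglect the weak scale and, as in (2), $A_\tau/t_\beta$. The potential is $m_L^2\ell^2+m_E^2e^2-2\lambda_\tau|\mu|\sin\beta\,H\ell e+V_4$, where

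$$V_4=\tfrac{g_2^2}8(|\cos2\beta|H^2+\ell^2)^2+\tfrac{g'^2}8(|\cos2\beta|H^2-\ell^2+2e^2)^2+\lambda_\tau^2\big[\ell^2e^2+\cos^2\!\beta\,H^2(\ell^2+e^2)\big].$$

Consider the ray through $H^2=2$, $(\ell^2,e^2)=2(m_E,m_L)/(m_L+m_E)$. Non-negativity along it gives (4) with $\theta^2=V_4/4$. The $D$-terms are convex in $\ell^2$, so their endpoint values give $V_4\le0.83+1.8\lambda_\tau^2$. Together with (8), which holds for any $\theta$, this yields $\theta<1/2$.

**ii) The Yukawa couplings.** Let $s\in[0,L]$ be the logarithm of $M_U$ divided by the running scale. Put $G_a=g_a^2/8\pi^2$, $Y_f=\lambda_f^2/8\pi^2$ and $\delta_f=\int_0^LY_f\,ds$. Then $(1/G_a)'=b_a=(\frac{33}5,1,-3)$, $M_a\propto G_a$, and

$$(\ln Y_t)'=c_t\!\cdot\!G-6Y_t-Y_b,\quad(\ln Y_b)'=c_b\!\cdot\!G-Y_t-6Y_b-Y_\tau,\quad(\ln Y_\tau)'=c_\tau\!\cdot\!G-3Y_b-4Y_\tau,$$

with $c_t=(\frac{13}{15},3,\frac{16}3)$, $c_b=(\frac7{15},3,\frac{16}3)$ and $c_\tau=(\frac95,3,0)$. Integration gives

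$$R=\frac{\lambda_b^{SM}}{Z\lambda_\tau^{SM}}\;\frac{|1+t_\beta\epsilon_\tau|}{|1+t_\beta\epsilon_b|}\;e^{(\delta_t+3\delta_b-3\delta_\tau)/2}.\tag{9}$$

We need a preliminary bound on $Y_b$, and this is the only use of $R\le1$. The ratio $Y_b/Y_\tau$ starts at or below 1. Whenever it exceeds 1, its logarithm grows no faster than $(16G_3-4G_1)/3$. Hence $Y_b/Y_\tau\le Z(s)^2$, where $Z(s)$ is $Z$ evaluated at $s$.

Since $Z(s)^2/g_3^2(s)$ increases with $s$, we have $Y_b\le3.3\lambda_\tau^2(s)G_3$. It follows that $8\pi^2(\ln Y_\tau)'\ge3g_2^2-14\lambda_\tau^2$, which is positive for $\lambda_\tau^2\le0.044$. So $\lambda_\tau$ is largest at $M_S$, and (8) gives

$$Y_b\le p_bG_3,\qquad\delta_\tau\le0.017.$$

Table 1 lists $p_b$, together with an upper bound $p$ on $\lambda_t^2/g_3^2$ at $M_S$ from $0.66/\sin^2\beta$.

Let $n_t=n_b=6$ and $n_\tau=4$, and define

$$dP_f=n_fY_fD_f\,ds,\qquad D_f(s)=e^{-n_f\int_s^LY_f},\qquad\langle X\rangle_f=\int X\,dP_f.$$

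The total weight is $\rho_f=1-e^{-n_f\delta_f}$. The self-coupling cancels in the product $Y_fD_f$; for instance, $Y_tD_t=Y_t(L)\exp[-\int_s^L(c_t\cdot G-Y_b)]$.

Set $z=3G_3(L)(L-s)\le1.14$. Then $G_3=G_3(L)/(1+z)$ and $G_{1,2}\ge G_{1,2}(L)$, so (3) implies

$$dP_t\le2p\,\psi\,dz,\qquad dP_b\le2\,\frac{\lambda_b^2}{g_3^2}\bigg|_{M_S}e^{\delta_t+\delta_\tau}\psi\,dz,\qquad\psi=(1+z)^{-1.71}e^{-0.46z}.\tag{10}$$

We shall also average the functions $\phi_a=[1-G_a^2(s)/G_a^2(0)]/(1-\xi_a^2)$. At fixed $z$ they are largest for $(\xi_1,\xi_2,\xi_3)=(0.45,0.849,2.14)$. With these values, and rounding upward,

$$2\int_0^{1.14}\psi\,(1,\phi_1,\phi_2,\phi_3)\,dz\le(0.967,\;0.782,\;0.662,\;0.447).\tag{11}$$

Simpson's rule with eight intervals is enough to check these four integrals.

Thus $\rho_t\le0.967p$. This gives $e^{\delta_t+\delta_\tau}\le1.33$ in general, and $e^{\delta_t+\delta_\tau}\le1.22$ for $t_\beta\ge5$. In all cases $\delta_b\le0.032$.

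**iii) The soft terms.** Introduce the non-negative quantities

$$u_0=m_0^2,\quad u_1=\tfrac2{11}(|M_1(0)|^2-|M_1|^2),\quad u_2=\tfrac32(|M_2(0)|^2-|M_2|^2),\quad u_3=\tfrac89(|M_3|^2-|M_3(0)|^2).$$

Let $\Sigma_f$ be the sum of the three soft masses squared at vertex $f$, and put

$$I_f=\int_0^sY_f(\Sigma_f+|A_f|^2),\qquad J_f=\int_0^sY_fA_f.$$

With $u_H=u_0+u_1/4+u_2$, the RGEs integrate to

$$\begin{gathered}m_Q^2=u_0+\tfrac{u_1}{36}+u_2+u_3-I_t-I_b,\qquad m_U^2=u_0+\tfrac{4u_1}9+u_3-2I_t,\\ m_D^2=u_0+\tfrac{u_1}9+u_3-2I_b,\qquad m_L^2=u_H-I_\tau,\qquad m_E^2=u_0+u_1-2I_\tau,\\ m_{H_u}^2=u_H-3I_t,\qquad m_{H_d}^2=u_H-3I_b-I_\tau.\end{gathered}\tag{12}$$

Let $\sigma_f$ and $a_f$ be the values of $\Sigma_f$ and $A_f$ without Yukawa terms. For example, $\sigma_t=3u_0+\frac{13}{18}u_1+2u_2+2u_3$. Also $a_f=\sum_aa_{fa}$, where $a_{fa}=(c_{fa}/b_a)(M_a(0)-M_a)$.

The ratio of $|a_{fa}|^2$ to the $u_a$ term of $\sigma_f$ is at most $|c_{fa}/b_a|\,|1-\xi_a|/(1+\xi_a)$. Hence

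$$|a_{t1}|^2\le0.036u_1,\qquad|a_{t2}|^2\le0.49u_2,\qquad|a_{t3}|^2\le1.291u_3,\tag{13}$$

and $|a_{t3}|\ge0.979\sqrt{u_3}$ at $s=L$. By Cauchy–Schwarz, $|a_{t,b}|^2\le0.941\sigma_{t,b}$ and $|a_\tau|^2\le0.35\sigma_\tau$. The same holds for the increments of $a_f$ and $\sigma_f$ over any interval.

Write $A_f=\tilde a_f-n_fJ_f$ and $\Sigma_f=\tilde\sigma_f-n_fI_f$. Here

$$\tilde a_t=a_t-J_b,\qquad\tilde a_b=a_b-J_t-J_\tau,\qquad\tilde a_\tau=a_\tau-3J_b,$$

and the $\tilde\sigma_f$ follow on replacing $(a,J)$ by $(\sigma,I)$. The quantities $n_fJ_f$ and $n_fI_f+|n_fJ_f|^2$ both obey $X'=n_fY_f(\text{source}-X)$. Their sources are $\tilde a_f$ and $\tilde\sigma_f+|\tilde a_f|^2$. So for any complex constant $c$,

$$n_fI_f=\langle\tilde\sigma_f+|\tilde a_f|^2\rangle_f-|\langle\tilde a_f\rangle_f|^2\le\langle\tilde\sigma_f+|\tilde a_f-c|^2\rangle_f+(1-\rho_f)|c|^2.\tag{14}$$

Suppose for now that $\Sigma_t,\Sigma_b\ge0$ along the flow. Then $I_t$ and $I_b$ increase with $s$, and $I_f\ge|J_f|^2/\delta_f$ for $f=t,b$. We can remove the cross terms in (14) by using $|x-J|^2-|J|^2/\delta\le|x|^2/(1-\delta)$.

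For the $\tau$, the choice $c=0$ gives $I_\tau\le1.4\,\delta_\tau\sigma_\tau\le0.024\sigma_\tau$. It follows that $\Sigma_\tau\ge-3I_b$, and therefore

$$I_\tau\ge|J_\tau|^2/\delta_\tau-3\delta_\tau I_b.\tag{15}$$

For the $b$, we take $c=0$ and use (15). For the top we leave $c$ free. The results are

$$6I_b\le1.002\Big(1+\frac{0.941}{1-\delta_t-\delta_\tau}\Big)\langle\sigma_b\rangle_b,\tag{16}$$

$$6I_t\le\langle\sigma_t\rangle_t+1.034\big[\langle|a_t-c|^2\rangle_t+(1-\rho_t)|c|^2\big].\tag{17}$$

By (10) and (11), Eq. (16) implies $6I_b\le0.967\zeta\sigma_b$. Here $\zeta$, listed in Table 1, is at least $3.1p_b$ for $t_\beta\le5$ and at least $2.66p_b$ for $t_\beta\ge5$.

We now prove the supposition. It holds for small $s$. If it holds up to some $s$, then (14)–(17) apply with $s$ as the endpoint, and the weights $\rho_f$ are no larger than before. Put $x=\langle\sigma_t\rangle_t/\sigma_t\le\rho_t$. The choices $c=a_t(s)/2$ and $c=a_t(s)$ give, respectively,

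$$6I_t\le(x+0.244)\,\sigma_t,\qquad6I_t\le[x+0.973(1-x)]\,\sigma_t.$$

Using the first for $t_\beta\ge3$ and the second for $t_\beta\le3$, we find $6I_t+I_b\le0.998\sigma_t$. Since $\sigma_t\le\frac{13}7\sigma_b$ and $\sigma_\tau\le\frac{27}7\sigma_b$, we also have $I_t+6I_b+I_\tau\le0.8\sigma_b$. Neither $\Sigma_t$ nor $\Sigma_b$ can therefore reach zero.

At $s=L$ we make the sharper choice $c=\frac12a_{t1}+\frac12a_{t2}+\frac14a_{t3}$. By Minkowski's inequality, the bracket in (17) is at most $(\sum_a|a_{ta}|\sqrt{V_a})^2$. We may take $V_1=V_2=\frac14$, because $a_{ta}(s)/a_{ta}(L)$ lies in $[0,1]$.

For $y=a_{t3}(s)/a_{t3}(L)$, the bound $\psi\le(1+z)^{-2}$ gives $dP_t\le1.0655\,p\,dy$. Hence

$$V_3=\tfrac1{16}+\langle y^2-\tfrac y2\rangle_t\le\tfrac1{16}+1.0655\,p\int_{1/2}^1(y^2-\tfrac y2)\,dy\le\tfrac1{16}+0.111p.$$

With $u=(u_0,u_1,u_2,u_3)$, we arrive at

$$3I_t\le p\,\nu\cdot u+\Big(\sum_{a=1}^3\sqrt{v_au_a}\Big)^2,\qquad3I_b\le\zeta\,\bar\nu\cdot u,\tag{18}$$

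$$\nu=(1.451,\,0.2824,\,0.662,\,0.447),\qquad\bar\nu=(1.451,\,0.1521,\,0.662,\,0.447),$$

$$(v_1,v_2,v_3)=(0.0047,\;0.0634,\;0.0418+0.0741p).$$

**iv) The spectrum.** By Cauchy–Schwarz, $3I_t\le k\cdot u$ for any vector $k$ with $k_0\ge p\nu_0$, $k_a>p\nu_a$ and

$$\sum_{a=1}^3\frac{v_a}{k_a-p\nu_a}\le1.$$

The vectors $k$ and $k'$ in Table 1 meet these conditions.

Let $\eta$ be the largest value of $t_\beta^2/(t_\beta^2-1)$ in a given row, and put $T=m_Q^2+m_U^2$. Equation (15) gives $3I_b+I_\tau\ge0$. Then (1), (12) and (18) imply, for either $k$ or $k'$,

$$\begin{aligned}|\mu|^2&\le[\eta k-(1,\tfrac14,1,0)]\cdot u,&m_Q^2&\ge[(1,\tfrac1{36},1,1)-\tfrac13k-\tfrac13\zeta\bar\nu]\cdot u,\\ m_D^2&\ge[(1,\tfrac19,0,1)-\tfrac23\zeta\bar\nu]\cdot u,&T&\ge[(2,\tfrac{17}{36},1,2)-k-\tfrac13\zeta\bar\nu]\cdot u.\end{aligned}\tag{19}$$

Comparing these component by component, with the vector $k$, gives

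$$m_Q^2\ge c_Q|\mu|^2,\qquad m_D^2\ge c_D|\mu|^2.\tag{20}$$

An entry $c_Q=0$ only restates $m_Q^2\ge0$. Using $k'$ instead, together with (13) and Cauchy–Schwarz, gives

$$\sum_a|a_{ta}|\le r\sqrt T,\qquad I_b\le0.29\,T.\tag{21}$$

*Table 1. Constants for the four ranges of $\tan\beta$.*

| $\tan\beta$ | 2–3 | 3–5 | 5–10 | 10–17 |
|---|---|---|---|---|
| $p$ | 0.825 | 11/15 | 0.6864 | 0.6666 |
| $\eta$ | 4/3 | 9/8 | 25/24 | 100/99 |
| $p_b$ | 0.0044 | 0.012 | 0.048 | 0.146 |
| $\zeta$ | 0.014 | 0.038 | 0.13 | 0.39 |
| $k$ | (1.198, 0.254, 0.735, 0.61) | (1.065, 0.27, 0.70, 0.485) | (0.996, 0.212, 0.93, 0.46) | (0.968, 0.212, 0.89, 0.437) |
| $k'$ | $k$ | $k$ | (0.996, 0.215, 0.65, 0.515) | (0.968, 0.216, 0.61, 0.50) |
| $c_Q$ | 0 | 0 | 1.7 | 1.8 |
| $c_D$ | 1.2 | 1.8 | 2.0 | 2.0 |
| $r$ | 1.73 | 1.65 | 1.60 | 1.64 |

For the sleptons, $I_\tau\le0.024\sigma_\tau$ and $\xi_2\le0.876$ give $m_L^2\ge0.952u_2\ge0.433|M_2|^2$. By (6), then, $|W(m_L)|\le0.00263$.

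**v) The bottom threshold.** We next find a constant $\bar\epsilon$ with $|\epsilon_b-W(m_Q)|\le\bar\epsilon$. The top trilinear coupling is

$$A_t=\int_0^LD_t\Big(\sum_ac_{ta}G_aM_a-Y_bA_b\Big)ds.$$

The last term has modulus at most $\sqrt{\delta_bI_b}\le0.097\sqrt T$. Let $\mathcal G$ be the modulus of the gluino term in (2). Let $\mathcal C_3$ and $\mathcal C_{12}$ be the moduli of the parts of the chargino term generated by $M_3$ and by $M_{1,2}$. With $\gamma=1.01p/16\pi^2$, Eqs. (6) and (21) give $\mathcal C_3+\mathcal C_{12}\le\gamma r$. The $Y_bA_b$ part contributes at most $0.097\gamma$.

For $t_\beta\le5$ we simply add the moduli. Here $\mathcal G\le0.01706/\sqrt{c_D}$, and the bino terms total at most $0.00053$. This gives $\bar\epsilon=0.026$ and $0.0215$ in the first two ranges.

For $t_\beta\ge5$, Eqs. (6) and (20) give

$$\mathcal G\le\frac{0.01706\,\kappa}{\sqrt{c_Q}+\sqrt{c_D}},\qquad|W(m_Q)|\le\frac{0.00382\,\kappa}{1+\sqrt{c_Q}}\le0.0019.$$

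The bound on $\mathcal G$ is $0.00716$ in the third range and $0.00706$ in the fourth. The bino terms total at most $0.00026$.

The gluino term and the $M_3$ part of the chargino term both have the phase of $\mu M_3$, but opposite signs. Their sum with the $M_{1,2}$ part is therefore bounded by

$$|\mathcal G-\mathcal C_3|+\mathcal C_{12}\le\max(\mathcal G+\mathcal C_{12}-\mathcal C_3,\;\gamma r).\tag{22}$$

Now $D_t$ and $G_3|M_3|$ increase with $s$, while $G_{1,2}|M_{1,2}|$ decrease. By Chebyshev's integral inequality, the weight $D_t$ damps the $M_3$ part of $A_t$ less than it damps the other two. With $S=\sqrt{0.036u_1}+\sqrt{0.49u_2}$, this means that

$$\mathcal C_{12}-\mathcal C_3\le\gamma\,\max(S-0.979\sqrt{u_3},\,0)/\sqrt T.\tag{23}$$

Symmetry breaking limits $S$ through the first inequality of (19), taken with $k'$.

For $5\le t_\beta\le10$, that inequality and Cauchy–Schwarz give $S\le1.248\sqrt{u_3}+0.33\sqrt{u_0}$. Since $T\ge0.94u_0+1.46u_3$, the right side of (23) is at most $0.0018$. Adding all terms, $\bar\epsilon=0.0097$.

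For $10\le t_\beta\le17$, it gives

$$S^2+2.408|\mu|^2\le1.217u_3,\qquad u_2\le1.32u_3.$$

If $S\le0.979\sqrt{u_3}$, the right side of (22) is at most $0.00706$. If not, then $|\mu|^2\le0.108u_3$, while (19) gives $m_D^2\ge0.654u_3$. Thus $m_D\ge2.46|\mu|$ and $\mathcal G\le0.0052$. Since $T\ge1.44u_3$, the right side of (23) is at most $0.0005$. So (22) is again at most $0.00706$. Adding all terms, $\bar\epsilon=0.0078$.

**vi) The unification ratio.** The three bino terms in $\epsilon_\tau$ are real multiples of $\mu M_1$, and the middle one has the opposite sign. If the other two dominate, (7) gives

$$|1+t_\beta\epsilon_\tau|\le\frac{|1+t_\beta W(m_L)|+0.00044\,t_\beta}{1-0.1\theta}.$$

If the middle term dominates, the same bound holds, because that term is at most $0.00088$ and $\theta\ge1/2$.

The wino terms $W(m_L)$ and $W(m_Q)$ share a phase. If their real parts are non-negative, then $|1+t_\beta W(m_Q)|\ge1$. Otherwise $|1+t_\beta W(m_L)|\le1.001$. Writing $w$ for the bound on $|W(m_Q)|$, we obtain

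$$\frac{|1+t_\beta\epsilon_\tau|}{|1+t_\beta\epsilon_b|}\le\frac X{1-0.1\theta},\qquad X=\max\left\{\frac{1+0.00307\,t_\beta}{1-\bar\epsilon\,t_\beta},\;\frac{1.001+0.00044\,t_\beta}{1-(\bar\epsilon+w)\,t_\beta}\right\}.$$

The bound on $\epsilon_b$ also improves our preliminary bound on $\lambda_b$. At $M_S$,

$$\frac{\lambda_b^2}{g_3^2}\le\frac{1.72\times10^{-4}\,(1+t_\beta^2)}{[1-(\bar\epsilon+w)t_\beta]^2}.$$

Through (10) and (11), this limits $\rho_b$. Dropping $\delta_\tau\ge0$ from (9), we have

$$(1-0.1\theta)\,R\le R_0\,X\,(1-\rho_b)^{-1/4},\qquad R_0=0.70\,(1-0.967p)^{-1/12}.$$

Within each range the right side increases with $t_\beta$, so it suffices to evaluate it at the upper ends. Table 2 does this and establishes (5).

*Table 2. Upper bounds on the factors in $R$.*

| $\tan\beta$ | $\bar\epsilon$ | $w$ | $R_0$ | $X$ | $(1-\rho_b)^{-1/4}$ | $(1-0.1\theta)R$ |
|---|---|---|---|---|---|---|
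| 2–3 | 0.026 | 0.00382 | 0.7998 | 1.1009 | 1.001 | 0.882 |
| 3–5 | 0.0215 | 0.00382 | 0.7759 | 1.1487 | 1.002 | 0.894 |
| 5–10 | 0.0097 | 0.0019 | 0.7666 | 1.1415 | 1.007 | 0.882 |
| 10–13 | 0.0078 | 0.0019 | 0.7631 | 1.1573 | 1.012 | 0.894 |
| 13–17 | 0.0078 | 0.0019 | 0.7631 | 1.2131 | 1.0224 | 0.947 |

As a check on the inputs, our bound $R_0=0.763$ for $\tan\beta\ge10$ can be compared with the two-loop result without threshold corrections. Ref. [4] finds $\lambda_\tau/\lambda_b=1.313\pm0.013$, or $R=0.762$, at $\tan\beta=10$ and $M_S=3$ TeV.

## 3. Conclusions

We have shown, at leading order, that supergravity with $A=0$ and a universal scalar mass cannot unify $\lambda_b$ and $\lambda_\tau$ for $2\le\tan\beta\le17$ if the stau direction is stable. No choice of $m_0$, gaugino masses, phases or LSP avoids this conclusion. For $\tan\beta\le13$ the ratio falls short of unity by more than 5%.

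Above $\tan\beta=2$, the window of Ref. [1] is therefore closed for a much larger class of models than the one originally considered. With heavy superpartners, reopening it requires an ingredient outside this class, such as $A$-terms, non-universal scalar masses, new matter or threshold corrections at $M_U$. The main reason is Eq. (20). For $\tan\beta\ge5$, radiative symmetry breaking keeps $|\mu|$ below $0.77$ times both sbottom soft masses, whatever the gaugino masses are.

The result has three limitations.

- It does not include two-loop running, or threshold corrections that lack the $\tan\beta$ enhancement. The latter contain logarithms that grow for widely split spectra. A 1% shift in $R$, from these effects or from the inputs, moves the endpoint 17 by somewhat less than one unit.
- It does not cover $\tan\beta<2$, or $M_S$ outside the stated range.
- We do not expect it to be sharp, since we maximized several terms separately. It is open whether unified models with $A=0$ exist between $\tan\beta=17$ and the solutions near 40 found in Ref. [7].
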